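# Necessary conditions and sufficient conditions for horseshoes of polynomial maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the polynomial maps of $\mathbb R^n$ introduced by X. Zhang, in which $d$ coordinates carry one-variable polynomials of degrees $s_1,\dots,s_d\ge2$ and all couplings are linear. We ask when there is a uniformly hyperbolic horseshoe on the maximal number $s_1\cdots s_d$ of symbols. The coupling is arbitrary and invertibility is not assumed. If the matrix coupling the linear coordinates to each other has an eigenvalue of modulus one, there is no such horseshoe for any choice of the polynomials. Otherwise we define an explicit coupling number $\theta$. The horseshoe exists if $\theta<1$. Conversely, when all degrees are at least three, its existence forces $\theta\le3$, and also $\theta\le1+O(\ln s/s)$, where $s$ is the smallest degree. These bounds are independent of the dimension, the coupling and the coefficients. The constant $1$ is optimal, and $3$ cannot be replaced by a number below $2$. For quadratic maps with large parameters, a converse holds with a constant depending on the coupling, and no absolute constant exists.

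## 1 Introduction

The horseshoe is the basic model of chaotic dynamics, and the Hénon map is the basic polynomial map possessing one. Devaney and Nitecki [8] found an explicit parameter region with a hyperbolic horseshoe. Hubbard and Oberste-Vorth treated the question by complex analysis [17], and Dullin and Meiss considered cubic maps [9]. Converse statements are also known in the plane. Maximal entropy is equivalent to all periodic points being real [3], and Bedford and Smillie described the tangencies that occur at maximal entropy [4]. For the quadratic Hénon family, Arai and Ishii determined the horseshoe locus with computer assistance [1].

In higher dimensions, the results known to us give sufficient conditions. Many rest on the anti-integrable limit of Aubry and Abramovici [2]; see Qin [18], Li and Malkin [16], and Hampton and Meiss [13]. Geometric constructions were given by Gonchenko and Li [11], and for coupled Hénon maps by Fujioka, Kogawa, Li and Shudo [10] (see also [15]).

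Zhang [19] introduced a general class of polynomial maps. After the nonlinear coordinates are listed first, they take the form
$$
F(x,y)=\big(P(x)+Ax+By,\ Cx+Dy+h\big),\qquad (x,y)\in\mathbb R^d\times\mathbb R^{n-d}. \tag{1.1}
$$
Here $P(x)=(P_1(x_1),\dots,P_d(x_d))$, each $P_i$ is a real polynomial of degree $s_i\ge2$, and $A,B,C,D,h$ are real. Put $N=s_1\cdots s_d$. In [19], hyperbolic horseshoes on $N$ symbols are asserted for large parameters in two three-dimensional families (Theorems 3.3 and 3.7) and three types of quadratic maps (Theorem 4.1). Remark 4.2 there conjectures the same for general degrees and couplings.

We call a hyperbolic horseshoe on $N$ symbols a *full horseshoe*. The matrix $D$ is *hyperbolic* if it has no eigenvalue of modulus one, which holds vacuously when $d=n$. For such $D$, Section 2 defines a coupling number $\theta$ directly from the coefficients of $F$. Our results are as follows.

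**(1)** If $D$ is hyperbolic and $\theta<1$, then the set of all bounded orbits is a full horseshoe (Theorem 3.1). The constant $1$ is optimal in every degree.

**(2)** If $F$ has a full horseshoe, then $D$ is hyperbolic (Theorem 3.2). Hence, for polynomials with distinct real roots, the conjecture of [19] holds exactly when $D$ is hyperbolic (Corollary 3.1). This hypothesis is also missing from [19, Theorem 4.1], as Example 5.2 shows.

**(3)** If $F$ has a full horseshoe and $s=\min_i s_i\ge3$, then (Theorem 4.1)
$$
\theta\le\frac1{\gamma_s},\qquad \gamma_s:=\max\Big\{\frac13,\ 1-\frac{5\ln s}{s-2}\Big\}. \tag{1.2}
$$

**(4)** For the quadratic maps of [19] with large parameters, a full horseshoe forces $\theta\le c(A,B,C,D)$ (Theorem 4.2).

Statement (3) is the main result. Together with (1), it locates the horseshoe locus in every dimension within a factor $3$ in coupling strength, and this factor tends to $1$ as the degrees grow. It applies to every full horseshoe, whether or not it can be continued to an anti-integrable limit. We know of no earlier two-sided bound of this kind. Horseshoes on fewer than $N$ symbols, which are also studied in [19], are not considered here.

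The proof of (1) combines the sequence-space method of [2, 16] with the Schwarz lemma, in the spirit of [17] and of one-dimensional dynamics [7]. For the Hénon map with Jacobian $b$, it returns the known region $a>2(1+|b|)^2$. The proof of (2) uses a sum rule over periodic orbits, of the kind found for the Hénon map by Cvitanović, Hansen, Rolf and Vattay [6]. The new ingredient in (3) is an exact formula for a large family of moments of the measure of maximal entropy. We apply it to positive product densities, modelled on Riesz products [20], and then use Hermite's criterion for real roots.

Section 2 fixes the notation and recalls two standard lemmas. Section 3 proves (1) and (2), and Section 4 proves (3) and (4). Section 5 contains examples, including those on sharpness.

## 2 Preliminaries

An *orbit* is a sequence $z=(z_t)_{t\in\mathbb Z}$ in $\mathbb R^n$ with $z_{t+1}=F(z_t)$. Orbits carry the product topology, and $\sigma$ denotes the shift. In matrix expressions, a scalar stands for that multiple of the identity.

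**Definition 2.1.** A compact $\sigma$-invariant set $\Lambda$ of orbits is *uniformly hyperbolic* if there are $c>0$, $\lambda\in(0,1)$ and a continuous splitting $\mathbb R^n=E^s_z\oplus E^u_z$, $z\in\Lambda$, such that

- $DF(z_0)E^s_z\subset E^s_{\sigma z}$ and $DF(z_0)E^u_z=E^u_{\sigma z}$;
- for $m\ge0$, $|DF^m(z_0)\eta|\le c\lambda^m|\eta|$ on $E^s_z$ and $|DF^m(z_0)\eta|\ge c^{-1}\lambda^{-m}|\eta|$ on $E^u_z$.

It is a *full horseshoe* if, in addition, $\sigma|_\Lambda$ is topologically conjugate to the two-sided full shift on $N$ symbols.

For a diffeomorphism, the map $z\mapsto z_0$ turns these into the usual notions.

**Lemma 2.1** (see [14, Theorem 7.6.5 and its proof]). *Let $\Lambda$ be a compact invariant set of orbits. Suppose that the operators $(\eta_t)\mapsto(\eta_{t+1}-DF(z_t)\eta_t)$, $z\in\Lambda$, are invertible on $\ell^\infty(\mathbb Z,\mathbb R^n)$ with uniformly bounded inverses. Then $\Lambda$ is uniformly hyperbolic.*

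Periodic orbits will lead to finite systems
$$
g_v(x):=R_v(x_v)-\sum_{u\ne v}M_{vu}x_u=0,\qquad v\in U, \tag{2.1}
$$
where $U$ is finite and $\deg R_v=s_v\ge2$. The leading monomials $x_v^{s_v}$ are pairwise coprime. So the $g_v$ form a Gröbner basis, there are no solutions at infinity, and the following classical facts apply.

**Lemma 2.2** ([5, Chapters 2 and 4], [12, Chapter 5]).

*(i) The monomials $x^e$ with $0\le e_v<s_v$ form a basis of $\mathcal A=\mathbb C[x]/(g_v)_{v\in U}$. System (2.1) has $\prod s_v$ complex solutions, counted with multiplicity. The sum of a polynomial $f$ over them is the trace of multiplication by $f$ on $\mathcal A$.*

*(ii) Suppose that the solutions are distinct. Then $\det Dg\neq0$ at each of them, and a polynomial vanishing at all of them is zero in $\mathcal A$. If $\deg f<\sum(s_v-1)$, the sum of $f/\det Dg$ over the solutions is zero (the Euler–Jacobi formula).*

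In the rest of this section $D$ is hyperbolic. On $|\zeta|=1$ there is a Laurent expansion
$$
\zeta-A-B(\zeta-D)^{-1}C=\sum_{k\in\mathbb Z}K_k\zeta^k
$$
with real, exponentially decaying coefficients. The operator $\sigma-D$ is invertible on bounded sequences. Hence, along a bounded orbit, $(x_t)$ determines $(y_t)$, continuously for the product topology on bounded sets. Bounded orbits therefore correspond bijectively to bounded solutions of
$$
P(x_t)+B(1-D)^{-1}h=\sum_kK_kx_{t+k}.
$$

Let $V=\mathbb Z\times\{1,\dots,d\}$ be the set of *sites*. An object indexed by $i$ is also indexed by every site $v=(t,i)$. Set $L_{vv}=0$, and $L_{vu}=(K_k)_{ij}$ for $u=(t+k,j)\ne v$. Let $\bar x_i$ be the mean of the complex roots of
$$
\tilde P_i(\xi)=P_i(\xi)+\big(B(1-D)^{-1}h\big)_i-(K_0)_{ii}\,\xi,
$$
and put $Q_i(\xi)=\tilde P_i(\bar x_i+\xi)-\sum_uL_{vu}\bar x_u$. When each $x_v$ is measured from $\bar x_v$, the orbit equation becomes
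$$
Q_v(x_v)=(Lx)_v,\qquad v\in V. \tag{2.2}
$$
The roots of each $Q_i$ sum to zero. We write
$$
\Gamma_{ij}=\sum_t|L_{(0,i),(t,j)}|,\qquad \kappa=\max_i\sum_j\Gamma_{ij}.
$$

**Definition 2.2.** Suppose that every $Q_i$ has $s_i$ distinct real roots.

- If $s_i\ge3$, let $W_i$ be the set of $w\in\mathbb R$ such that $Q_i-w$ has only real roots. This is the closed interval from the largest local minimum value of $Q_i$ to its smallest local maximum value.
- If $s_i=2$, let $W_i=[-|Q_i(0)|,|Q_i(0)|]$.

Let $I_i$ be the convex hull of $Q_i^{-1}(W_i)$. The *coupling number* of $F$ is
$$
\theta=\min\Big\{\tau\ge0:\ \sum_uL_{vu}I_u\subset\tau W_v\ \text{ for all }v\Big\}.
$$
If some $Q_i$ has a multiple or non-real root, put $\theta=\infty$.

Both $W_i$ and $I_i$ are compact intervals with $0$ in the interior. If $I_j=[-r_j,r_j]$ for all $j$, then
$$
\theta=\max_i\frac{\sum_j\Gamma_{ij}r_j}{\operatorname{dist}(0,\partial W_i)}.
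$$

Let $T_s$ be the Chebyshev polynomial of degree $s$. If $\theta<\infty$, a cubic $Q_i$ has the form $\alpha T_3(\xi/r)+\beta$ with $r>0$, and then $I_i=[-r,r]$.

**Lemma 2.3.** *Let $\theta<\infty$. Given a uniformly bounded family of real solutions of (2.2), let $\rho$ be the least nonnegative number such that $x_v\in\rho I_v$ for all $v$ and all members $x$. If $\rho>1$, then there is an index $i$ with $\rho\theta\ge\rho^{s_i}$. If this index has $s_i=3$, then also $\rho\theta\ge(T_3(\rho)+1)/2$.*

*Proof.* For some $i$ and some endpoint $r$ of $I_i$, the number $\rho r$ is a limit of values $x_{(t,i)}$. By (2.2), $Q_i(\rho r)\in\rho\theta W_i$.

After changes of sign, assume that $r$ and the leading coefficient of $Q_i$ are positive. Write $W_i=[-w^-,w^+]$, so that $Q_i(r)=w^+$. The roots $\xi_j$ of $Q_i+w^-$ are real, are less than $r$, and sum to zero. Therefore
$$
\rho\theta\ge\frac{Q_i(\rho r)}{w^+}\ge\frac{Q_i(\rho r)+w^-}{Q_i(r)+w^-}=\prod_{j=1}^{s_i}\Big(1+\frac{(\rho-1)r}{r-\xi_j}\Big)\ge\rho^{s_i}.
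$$
The last step is Jensen's inequality for the convex function $t\mapsto\ln(1+(\rho-1)r/t)$, $t>0$. For a cubic, the second quotient equals $(T_3(\rho)+1)/2$. ∎

## 3 Smale horseshoe for arbitrary linear coupling

### 3.1 The maps with coupling number less than one

**Theorem 3.1.** *If $D$ is hyperbolic and $\theta<1$, then the set of all bounded orbits of (1.1) is a full horseshoe.*

Over $\operatorname{int}W_i$, the polynomial $Q_i$ has $s_i$ real inverse branches $\psi_{i,1},\dots,\psi_{i,s_i}$ with disjoint images. Let $I_i'\subset\operatorname{int}I_i$ be the convex hull of $Q_i^{-1}(\theta W_i)$, and put $X=\prod_vI'_v$. The codes $\alpha\in\prod_v\{1,\dots,s_v\}$ form a full shift on $N$ symbols. For each code define
$$
\Psi_\alpha:X\to X,\qquad \Psi_\alpha(x)_v=\psi_{v,\alpha_v}\big((Lx)_v\big).
$$

**Lemma 3.1.** *There are $c>0$ and $\lambda<1$ such that $\|D(\Psi_\alpha^k)(x)\|_{\ell^\infty\to\ell^\infty}\le c\lambda^k$ for all codes $\alpha$, all $x\in X$ and all $k\ge0$.*

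*Proof.* For a point $\xi$ of an interval $J$, at distances $a$ and $b$ from its left and right ends, set
$$
\omega_J(\xi)=\frac{ab}{a+b}=\min_{0\le t\le1}\big(t^2a+(1-t)^2b\big).
$$
This is an increasing, homogeneous and superadditive function of $(a,b)$.

Let $x\in X$ and $w=(Lx)_v$. The distances from $w$ to the ends of $\sum_uL_{vu}I_u$ are the sums of the corresponding distances for $L_{vu}x_u\in L_{vu}I_u$. This interval lies in $\theta W_v$, a compact subset of $\operatorname{int}W_v$. So these distances are at most $\lambda$ times the distances from $w$ to the ends of $W_v$, with $\lambda<1$ independent of $x$ and $v$. Hence
$$
\sum_u|L_{vu}|\,\omega_{I_u}(x_u)\le\lambda\,\omega_{W_v}(w). \tag{3.1}
$$

Next let $\Omega_J=(\mathbb C\setminus\mathbb R)\cup\operatorname{int}J$. A real Möbius map carries $\Omega_J$ onto $\mathbb C\setminus(-\infty,0]$. Thus $\Omega_J$ is simply connected, and its Poincaré density on $\operatorname{int}J$ is an absolute constant times $1/\omega_J$.

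The critical values of $Q_v$ are real and lie outside $\operatorname{int}W_v$, so each branch $\psi$ extends holomorphically to $\Omega_{W_v}$. Non-real points have non-real preimages, so $\psi(\Omega_{W_v})\subset\Omega_{I_v}$. The Schwarz–Pick lemma gives
$$
|\psi'(w)|\,\omega_{W_v}(w)\le\omega_{I_v}(\psi(w)). \tag{3.2}
$$

By (3.1) and (3.2), $D\Psi_\alpha$ contracts the norms $\|\eta\|_x=\sup_v|\eta_v|/\omega_{I_v}(x_v)$ by the factor $\lambda$. For $x\in X$ these norms are uniformly equivalent to the supremum norm. ∎

*Proof of Theorem 3.1.* The set $X$ is closed, bounded and convex in $\ell^\infty$. By Lemma 3.1, $\Psi_\alpha$ has a unique fixed point $x(\alpha)$, and for a fixed $x^0\in X$ we have $\Psi_\alpha^k(x^0)\to x(\alpha)$ uniformly in $\alpha$. Each iterate is continuous in $\alpha$ for the product topology, because the rows of $L$ are summable. So $\alpha\mapsto x(\alpha)$ is continuous. It commutes with the shift, and it is injective because the branches have disjoint images. By compactness it is a conjugacy onto its image.

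Let $x$ be any bounded real solution of (2.2). Since $\theta<1$, Lemma 2.3 gives $x_v\in I_v$ for all $v$. Then $Q_v(x_v)\in\theta W_v$, so $x\in X$ and $x$ is fixed by some $\Psi_\alpha$. Thus the image consists of all bounded solutions.

At $x=x(\alpha)$,
$$
\operatorname{diag}(Q_v'(x_v))-L=\operatorname{diag}(Q_v'(x_v))\,\big(1-D\Psi_\alpha(x)\big).
$$
The first factor has a uniformly bounded inverse because $Q_v(x_v)\in\theta W_v$. So does the second, by Lemma 3.1 and the Neumann series. Up to sign, the left side is the Schur complement of the invertible block $\sigma-D$ in the operator of Lemma 2.1. That lemma now gives uniform hyperbolicity. ∎

### 3.2 The maps with a non-hyperbolic linear block

**Theorem 3.2.** *If a map (1.1) has a full horseshoe, then $D$ is hyperbolic. Moreover, $\dim E^s$ equals the number of eigenvalues of $D$ in the open unit disc, counted with multiplicity.*

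**Lemma 3.2.** *Let $Z$ be a set of $N^m$ fixed points of $F^m$, at each of which $\det(1-DF^m)\ne0$. Then, for every $\mu\in\mathbb C$,*
$$
\det(1-D^m)\sum_{z\in Z}\frac{\det(\mu-DF^m(z))}{\det(1-DF^m(z))}=N^m\det(\mu-D^m). \tag{3.3}
$$

*Proof.* First assume that $\det(1-D^m)\ne0$. In the system $z_{t+1}=F(z_t)$, $t\in\mathbb Z/m\mathbb Z$, the variables $y_t$ can be eliminated linearly. What remains is a system $g=0$ of the form (2.1), with $N^m$ complex solutions. They are therefore distinct, and they are exactly those supplied by $Z$.

For independent variables $x_0,\dots,x_{m-1}\in\mathbb C^d$, let $H_t$ be the matrix $DF$ evaluated at $x_t$, and put $\Delta_\mu=\det(\mu-H_{m-1}\cdots H_0)$. This is the determinant of the linear map
$$
(\eta_0,\dots,\eta_{m-1})\mapsto(\mu\eta_0-H_{m-1}\eta_{m-1},\ \eta_1-H_0\eta_0,\ \dots,\ \eta_{m-1}-H_{m-2}\eta_{m-2}).
$$
Each quantity $P_i'(x_{t,i})$ occurs in exactly one entry of its matrix, and these entries meet each $x$-row and each $x$-column once. So $\Delta_\mu$ is affine in each of them. The coefficient of their full product is, up to a sign independent of $\mu$, the complementary minor $\det(\mu-D^m)$. Consequently
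$$
f=\det(1-D^m)\,\Delta_\mu-\det(\mu-D^m)\,\Delta_1
$$
has degree less than $m\sum_i(s_i-1)$.

The Schur complement formula gives $\Delta_1=\pm\det(1-D^m)\det Dg$. By Lemma 2.2(ii), $\sum_Zf/\Delta_1=0$, which is (3.3).

If $\det(1-D^m)=0$, replace $D$ by $(1+\varepsilon)D$. The points of $Z$ persist by the implicit function theorem, and (3.3) holds for small $\varepsilon\ne0$. Now let $\varepsilon\to0$. ∎

*Proof of Theorem 3.2.* The number $k=\dim E^s$ is locally constant and shift invariant. It is constant because the full shift has a dense orbit.

For each $m$, the horseshoe supplies a set $Z$ as in Lemma 3.2. The right side of (3.3) is a nonzero polynomial in $\mu$, so $\det(1-D^m)\neq0$.

At each point of $Z$, the matrix $DF^m$ has $k$ eigenvalues of modulus at most $c\lambda^m$, and $n-k$ of modulus at least $c^{-1}\lambda^{-m}$. As $m\to\infty$, the summands in (3.3) therefore tend to $\mu^k$, uniformly in $z$ and in $|\mu|=1$. Hence
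$$
\frac{\det(\mu-D^m)}{\det(1-D^m)}\longrightarrow\mu^k\quad\text{uniformly on }|\mu|=1.
$$
For large $m$, the matrix $D^m$ thus has no eigenvalue on the unit circle. By Rouché's theorem it has exactly $k$ inside. ∎

**Corollary 3.1.** *Fix $A,B,C,D,h$. Let $P_i=a_ip_i$ with $a_i\ne0$, where $p_i$ has degree $s_i$ and $s_i$ distinct real roots. The following are equivalent:*

*(i) $D$ is hyperbolic;*

*(ii) $F$ has a full horseshoe whenever $\min_i|a_i|$ is sufficiently large;*

*(iii) $F$ has a full horseshoe for some $a_1,\dots,a_d$.*

*Proof.* Assume (i). The matrix $L$ does not depend on the $a_i$. As $\min_j|a_j|\to\infty$, the polynomial $Q_i/a_i$ tends to a translate of $p_i$. So $I_i$ stays bounded, and $W_i\supset c|a_i|[-1,1]$ for some $c>0$. Thus $\theta\to0$, and Theorem 3.1 gives (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem 3.2. ∎

## 4 Necessary conditions on the coupling

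Throughout this section $F$ has a full horseshoe $\Lambda$. By Theorem 3.2, $D$ is hyperbolic, so we regard $\Lambda$ as a set of solutions of (2.2).

### 4.1 The maps of degree at least three

**Theorem 4.1.** *If a map (1.1) has a full horseshoe and $s=\min_is_i\ge3$, then $\theta\le1/\gamma_s$, with $\gamma_s$ as in (1.2). In particular, $\theta\le3$.*

Let $\mathbb E$ denote integration against the uniform Bernoulli measure, carried to $\Lambda$ by the conjugacy. This measure has full support. It is the weak limit, as $m\to\infty$, of the uniform measures on the $N^m$ points fixed by $\sigma^m$.

For a polynomial $R$ of degree $l$, let $\nu_R$ be the uniform probability measure on its complex roots, counted with multiplicity. Write $\nu_R(f)$ for the integral of $f$, and $\nu_u=\nu_{Q_u}$. By Newton's identities,
$$
\nu_{R-w}(f)\ \text{ is independent of $w$ if }\deg f<l,\ \text{ and affine in $w$ if }\deg f<2l. \tag{4.1}
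$$

**Lemma 4.1.** *Allow any degrees $s_i\ge2$. Let $v\in V$, and let $S\subset V\setminus\{v\}$ be finite. Let $f$ and $\phi_u$, $u\in S$, be real polynomials with*
$$
\deg f\le2s_v-2,\qquad \deg\phi_u\le s_u-2,\qquad \nu_u(\phi_u)=1.
$$
*Then*
$$
\mathbb E\Big[f(x_v)\prod_{u\in S}\phi_u(x_u)\Big]=\nu_{Q_v-w}(f),\qquad\text{where }\ w=\sum_{u\in S}L_{vu}\,\nu_u(\xi\phi_u). \tag{4.2}
$$

*Proof.* **Step 1: a constraint on traces.** Consider a finite system (2.1) and a monomial $x^k$. To compute its trace, reduce $x^{k+e}$ for each basis monomial $x^e$, and collect the coefficient of $x^e$. Fix an order on $U$ and always reduce the first reducible variable. A reduction step replaces $x_u^{s_u}$ by a combination of lower powers of $x_u$ and of the terms $M_{uu'}x_{u'}$. The trace is thus a sum over chains of choices of terms leading from $x^{k+e}$ to $x^e$.

For such a chain, draw an arrow $u\to u'$ for each use of $M_{uu'}x_{u'}$. There are no loops. Let $o_u$ and $\iota_u$ count the arrows leaving and entering $u$. Each outgoing arrow lowers the exponent of $x_u$ by $s_u$, each incoming arrow raises it by one, and no other step raises it. Its net change is $-k_u$, so
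$$
s_uo_u\le k_u+\iota_u\qquad\text{for all }u. \tag{4.3}
$$

**Step 2: only row $v$ of $M$ contributes.** Suppose that $k_v\le2s_v-2$, and $k_u\le s_u-2$ for $u\ne v$. If $u\ne v$ and $o_u\ge1$, then (4.3) gives
$$
\iota_u\ge s_u(o_u-1)+2\ge2o_u.
$$
Put $E=\sum_{u\ne v}o_u$. Counting all arrows gives $o_v+E\ge\iota_v+2E$. Also $\iota_v\le E$, since there are no loops. Hence
$$
o_v\ge\iota_v+E\ge2\iota_v.
$$
If $o_v\ge2$, then (4.3) gives $\iota_v\ge s_v(o_v-2)+2\ge o_v$, a contradiction. So $o_v\le1$ and $E\le1$. If $E=1$, the site $u\neq v$ with $o_u=1$ needs two incoming arrows, but there is at most one other arrow. Therefore $E=0$.

The trace of $x^k$ is thus unchanged when all rows of $M$ other than row $v$ are set to zero. In that system each $x_u$, $u\ne v$, runs independently over the roots of $R_u$, and $x_v$ runs over the roots of $R_v-\sum_uM_{vu}x_u$. By (4.1), we may write $\nu_{R_v-w}(f)=\alpha+\beta w$. The mean of $f(x_v)\prod_S\phi_u(x_u)$ over the solutions of (2.1) is then
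$$
\int\Big(\alpha+\beta\sum_{u\ne v}M_{vu}x_u\Big)\prod_{u\in S}\phi_u(x_u)\ \prod_{u\ne v}d\nu_{R_u}(x_u). \tag{4.4}
$$

**Step 3: passage to the limit.** The $m$-periodic solutions of (2.2) satisfy (2.1) on $U=(\mathbb Z/m\mathbb Z)\times\{1,\dots,d\}$, with
$$
M_{uu'}=\sum_{l\in\mathbb Z}L_{u,u'+lm},\qquad R_u(\xi)=Q_u(\xi)-\xi\sum_{l\ne0}L_{u,u+lm}.
$$
Here $+lm$ denotes translation in time. The horseshoe supplies $N^m$ distinct solutions, and by Lemma 2.2 there are no other complex ones. So the means (4.4) converge to the left side of (4.2).

As $m\to\infty$, we have $R_u\to Q_u$ for each of the $d$ types of site, and $M_{vu}\to L_{vu}$ for $u\in S$. The terms with $u\notin S$ contribute $O(\kappa\max_u|\nu_{R_u}(\xi)|)$. This tends to zero because $\nu_u(\xi)=0$. So (4.4) also converges to the right side of (4.2). ∎

**Lemma 4.2.** *Every $Q_v$ has $s_v$ distinct real roots. Moreover, if in Lemma 4.1 each $\phi_u(x_u)$ is nonnegative on $\Lambda$, then $Q_v-w$ has only real roots.*

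*Proof.* We begin with the second assertion, using Hermite's argument. By (4.2), $\nu_{Q_v-w}(q^2)\ge0$ for every real polynomial $q$ of degree less than $s_v$. Suppose that $Q_v-w$ has a non-real root $\zeta$. Interpolation gives such a $q$ with $q(\zeta)=\mathrm i$, $q(\bar\zeta)=-\mathrm i$, and $q=0$ at the other roots. Then $\nu_{Q_v-w}(q^2)<0$, a contradiction.

Taking $S=\emptyset$ shows that $Q_v$ has only real roots. If one were multiple, a nonzero real $q$ of degree less than $s_v$ would vanish at all of them. Then $\mathbb E[q(x_v)^2]=0$, so $q(x_v)=0$ throughout $\Lambda$. In particular, $q(x_v)$ would vanish at all $N$ solutions of the period-one system. By Lemma 2.2(ii) it would be zero in $\mathcal A$, contradicting the basis statement in Lemma 2.2(i). ∎

It remains to find nonnegative densities of low degree whose means are close to the ends of $I_u$.

**Lemma 4.3.** *Let $s\ge4$, and let $\xi_1\le\dots\le\xi_{s-1}<\xi_s=1$ have sum zero. There is a real polynomial $q$ with $2\deg q\le s-2$ and $q(1)=1$ such that*
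$$
\gamma:=\frac{\sum_j\xi_j\,q(\xi_j)^2}{\sum_jq(\xi_j)^2}\ge\gamma_s.
$$

*Proof.* Let $k=\lfloor s/2\rfloor-1\ge1$, so that $s\le2k+3$. Put
$$
q(\xi)=\prod_{j\le k}\frac{\xi-\xi_j}{1-\xi_j},\qquad \tau=\frac1k\sum_{j\le k}\frac1{1-\xi_j},\qquad \Sigma=\sum_{j>k}\xi_j\ge0,\qquad \delta=1-\gamma.
$$
The function $q^2$ vanishes at $\xi_1,\dots,\xi_k$ and is nondecreasing on $[\xi_k,1]$. Chebyshev's sum inequality gives $\gamma\ge\Sigma/(s-k)\ge\Sigma/(k+3)$. By the inequality between arithmetic and harmonic means,
$$
\tau\ge\frac k{k+\Sigma}\ge\frac1{1+4\gamma}\ge\frac15. \tag{4.5}
$$

On $[\xi_k,1]$ the factors of $q$ are nonnegative and have arithmetic mean $1-\tau(1-\xi)$. So $0\le q(\xi)\le(1-\tau(1-\xi))^k$ there. Since $\gamma\in[\xi_k,1]$, the number $b=1-\tau\delta$ is nonnegative. The definition of $\gamma$ now yields
$$
\delta=\sum_{k<j<s}(\gamma-\xi_j)q(\xi_j)^2\le(k+2)\max_{0\le t\le b/\tau}t(b-\tau t)^{2k}=\frac{k+2}{2k\tau}\Big(\frac{2kb}{2k+1}\Big)^{2k+1}.
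$$
Using $(k+2)/k\le3$ and $1-t\le e^{-t}$, we obtain
$$
\delta\le\frac3{2e\tau}\,e^{-(2k+1)\tau\delta}. \tag{4.6}
$$

If $\gamma\le1/3$, then $\delta\ge2/3$, and $\tau\ge3/7$ by (4.5). Then (4.6) gives $2/3\le\frac72e^{-13/7}$, which is false because $e^{13/7}>6$. Hence $\gamma>1/3$.

Finally, (4.5), (4.6) and $2k+1\ge s-2$ give $\delta\le3e^{-(s-2)\delta/5}$. If $\delta>5\ln s/(s-2)$, this implies $\delta<3/s<5\ln s/(s-2)$, a contradiction. ∎

*Proof of Theorem 4.1.* By Lemma 4.2, $\theta<\infty$. Let $J_u$ be the set of means $\nu_u(\xi\phi)$, where $\phi$ ranges over the real polynomials with
$$
\deg\phi\le s_u-2,\qquad \nu_u(\phi)=1,\qquad \phi(x_u)\ge0\text{ on }\Lambda.
$$
This set is convex. By Lemma 4.2, $\sum_{u\in S}L_{vu}J_u\subset W_v$ for every finite $S\subset V\setminus\{v\}$. Since $W_v$ is closed, for every $\gamma>0$,
$$
\gamma I_u\subset J_u\ \text{ for all }u\quad\Longrightarrow\quad\theta\le1/\gamma. \tag{4.7}
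$$

Suppose that $s_u\ge4$, and let $r$ be either endpoint of $I_u$. The roots of $Q_u-Q_u(r)$ are real, lie in $I_u$, and sum to zero. The root $r$ is simple, because it lies beyond the roots of $Q_u$. Apply Lemma 4.3 to these roots divided by $r$, and let $\phi(\xi)$ be the normalized multiple of $q(\xi/r)^2$. Both $\phi$ and $\xi\phi$ have degree less than $s_u$. By (4.1), their integrals against $\nu_u$ and against $\nu_{Q_u-Q_u(r)}$ agree. Doing this at both endpoints shows that $\gamma_{s_u}I_u\subset J_u$. Since $\gamma_s$ is nondecreasing in $s$, (4.7) proves the theorem for $s\ge4$.

Now let $s=3$. Let $\rho$ be the least number $\ge1$ such that $x_u\in\rho I_u$ on $\Lambda$ for all $u$. At a cubic site, $I_u=[-r,r]$ and $\nu_u(\xi^2)=r^2/2$. The densities $1\pm\xi/(\rho r)$ are admissible and have means $\pm r/(2\rho)$. By (4.7),
$$
\theta\le\max\{3,2\rho\}.
$$
Suppose that $\theta>3$. Then $\rho>3/2$ and $\rho\theta\le2\rho^2$. Lemma 2.3 gives
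$$
\rho^4\le2\rho^2\qquad\text{or}\qquad 4\rho^3-3\rho+1\le4\rho^2.
$$
The first inequality forces $\rho\le\sqrt2$. The second reads $\rho(2\rho-3)(2\rho+1)+1\le0$. Both are impossible for $\rho>3/2$. Hence $\theta\le3$. ∎

**Remark 4.1.** Hyperbolicity of $\Lambda$ was used only to know that $D$ is hyperbolic. Thus, if $D$ is hyperbolic, $s\ge3$ and $\theta>1/\gamma_s$, then no compact invariant set of orbits, hyperbolic or not, is conjugate to the full shift on $N$ symbols.

### 4.2 The quadratic maps

Let $P_i(\xi)=a_i-\xi^2$ for all $i$, as in [19, Section 4]. Then $Q_i(\xi)=b_i-\xi^2$, where $b_i-a_i$ depends only on $A,B,C,D,h$. For positive $b_i$,
$$
\theta=\max_i\frac1{b_i}\sum_j\Gamma_{ij}\sqrt{2b_j}. \tag{4.8}
$$

**Theorem 4.2.** *If this map has a full horseshoe and all $b_i\ge1$, then $\theta\le c$, where $c$ depends only on $A,B,C,D$.*

So, for large parameters, the inequalities $b_j\le c'b_i^2$, taken over all pairs with $\Gamma_{ij}>0$, are sufficient for one constant $c'$ and necessary for another.

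**Lemma 4.4.** *One has $\mathbb E[x_u]=0$ and $\mathbb E[x_u^2]=b_u$. For $u\ne u'$, one has $\mathbb E[x_ux_{u'}]=\frac34L_{uu'}L_{u'u}$.*

*Proof.* The first two formulas are cases of (4.2). For the monomial $x_ux_{u'}$, summing (4.3) shows that there are at most two arrows. An arrow leaving a third site would require two more entering it. An arrow leaving $u$ requires one entering $u$, and likewise for $u'$. So the graph is empty or is the cycle $u\rightleftarrows u'$. All entries of $M$ other than $M_{uu'}$ and $M_{u'u}$ may therefore be set to zero.

As $m\to\infty$, the remaining system for $(X,Y)=(x_u,x_{u'})$ becomes
$$
X^2=b_u-L_{uu'}Y,\qquad Y^2=b_{u'}-L_{u'u}X.
$$
In the basis $1,X,Y,XY$, multiplication by $XY$ has one zero diagonal entry and three equal to $L_{uu'}L_{u'u}$. Traces are continuous in the coefficients, so the formula follows. ∎

*Proof of Theorem 4.2.* Here $c$ denotes varying constants that depend only on $L$ and $d$. Put $\rho_i=\max_\Lambda|x_{(0,i)}|$, so that $\rho_i\ge\sqrt{b_i}\ge1$.

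Suppose that $\Gamma_{ij}>0$, and choose $v=(0,i)$ and $u=(t,j)$ with $L_{vu}\ne0$. Multiply $x_v^2=b_i-(Lx)_v$ by $x_u$ and apply Lemma 4.4. This gives
$$
|L_{vu}|\,b_j-\kappa^3\le\big|\mathbb E[x_v^2x_u]\big|\le b_i\rho_j.
$$
Thus $b_j\le c\,b_i\rho_j$, and consequently
$$
\Gamma_{ij}>0\ \text{ and }\ \rho_j^2\le c\,b_j\quad\Longrightarrow\quad\rho_j\le c\,b_i. \tag{4.9}
$$

We claim that $\rho_i^2\le c\,b_i$ for every $i$. Argue by induction in order of decreasing $\rho_i$, which takes at most $d$ steps. By (2.2), $\rho_i^2\le b_i+\sum_j\Gamma_{ij}\rho_j$. The terms with $\rho_j>\rho_i$ contribute at most $c\,b_i$, by the induction hypothesis and (4.9). The others contribute at most $\kappa\rho_i$. So $\rho_i^2\le c\,b_i+\kappa\rho_i$, which proves the claim because $b_i\ge1$.

Now (4.9) gives $\sqrt{b_j}\le\rho_j\le c\,b_i$ whenever $\Gamma_{ij}>0$. By (4.8), $\theta\le c$. ∎

## 5 Examples

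**Example 5.1 (Chebyshev polynomials).** Consider the three-dimensional family of [19, Section 3.1] with $p=T_s$:
$$
F(x,y,z)=(aT_s(x)+a_2y+a_3z,\ b_1x,\ c_2y).
$$
Here $D$ is nilpotent, $I=[-1,1]$ and $W=[-|a|,|a|]$. So $\theta=\kappa/|a|$, where $\kappa=1+|a_2b_1|+|a_3b_1c_2|$. There is a full horseshoe whenever $|a|>\kappa$, and the restriction $|c_2|<1$ of [19] is not needed.

For $s\ge4$, put $l=\lfloor s/2\rfloor$ and $\gamma=\cos(\pi/(2l))$. The measure $\nu_{T_s}$ agrees with the arcsine law on polynomials of degree less than $2s$. By orthogonality of $T_l$, the densities proportional to $(T_l(\xi)/(\xi\mp\gamma))^2$ have means $\pm\gamma$. So (4.7) gives
$$
|a|>\kappa\quad\Longrightarrow\quad\text{full horseshoe}\quad\Longrightarrow\quad|a|\ge\kappa\cos\frac\pi{2\lfloor s/2\rfloor}.
$$

For $n=d=1$, the map $F=T_s$ has $\theta=1$. A full horseshoe would contain all periodic orbits. Their points are dense in $[-1,1]$, so it would contain an orbit through a critical point. This is impossible, since $\dim E^s=0$ by Theorem 3.2. Hence the constant in Theorem 3.1 is optimal for every $s\ge2$.

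**Example 5.2 (a non-hyperbolic block).** For $\beta\ne0$, the diffeomorphism
$$
F(x_1,x_2,x_3,x_4)=(a-x_1^2+x_4,\ x_1+x_3,\ \beta x_2,\ x_3)
$$
belongs to Case (1) of [19, Section 4]. The eigenvalues of $D$ are $0$ and $\pm\sqrt\beta$.

If $|\beta|\ne1$, there is a full horseshoe for large $a$. Its unstable dimension is $1$ if $|\beta|<1$, and $3$ if $|\beta|>1$. If $|\beta|=1$, there is none for any $a$. For $\beta=1$ this can be seen directly, because $(0,-a,-a,-a)$ is the only fixed point. So [19, Theorem 4.1] does not hold as stated.

**Example 5.3 (coupled Hénon maps).** For $c>0$, consider the map of [10] with equal parameters:
$$
F=\big(a-x_1^2-y_1+c(x_1-x_2),\ \ a-x_2^2-y_2+c(x_2-x_1),\ \ x_1,\ \ x_2\big).
$$
Here $D=0$, $\kappa=2+c$ and $b_1=b_2=a-c-c^2/4$. By (4.8) and Theorem 3.1, there is a hyperbolic horseshoe on four symbols whenever
$$
a>\tfrac94(2+c)^2-1.
$$
The hyperbolicity condition of [10, Theorem 3.1] requires at least $a>2\sqrt2\,(2+c)(1+\sqrt{1+a})$, and hence $a>8(2+c)^2$. The new region is strictly larger for every $c$.

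**Example 5.4 (limits of the converse).** Let $g:\mathbb R^d\to\mathbb R^d$ have the form (2.1), with $N$ distinct real zeros. They are simple by Lemma 2.2. Take a closed ball containing them in its interior. For large $a$, the map $F=ag$ has $N$ inverse branches on this ball, which are contractions into it with disjoint images. So $F$ has a full horseshoe. We apply this observation twice.

(i) Let $s\ge3$ be odd, let $0<\beta<1/\cos(\pi/s)$, and put
$$
g_i=T_s(x_i)+\frac\beta d\sum_{j=1}^dx_j.
$$
Choose any inverse branches $\psi_1,\dots,\psi_d$ of $T_s$ on $[-1,1]$. They satisfy $\psi_j(-1)\le\cos(\pi/s)$ and $\psi_j(1)\ge-\cos(\pi/s)$. So the function $w+\frac\beta d\sum_j\psi_j(w)$ vanishes at some $w\in(-1,1)$, and $x_j=\psi_j(w)$ is a zero of $g$. This produces $s^d$ distinct real zeros.

Letting $a\to\infty$ and then $d\to\infty$, we have $\theta\to\beta$. Hence, for odd $s$, the bound in Theorem 4.1 cannot be lowered below $1/\cos(\pi/s)$. Taking $s=3$ shows that the best absolute constant lies between $2$ and $3$. We do not know its exact value.

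(ii) Put
$$
g_i=x_i^2-\big(i-\tfrac34\big)-2\sum_{j<i}x_j.
$$
Then $g_{i+1}-g_i=x_{i+1}^2-(x_i+1)^2$. The zeros are given by $x_1=\pm\frac12$ and $x_{i+1}=\pm(x_i+1)$. All coordinates lie in $\frac12+\mathbb Z$, so there are $2^d$ distinct real zeros. For $F=ag$,
$$
\theta\ge\frac2{d-3/4}\sum_{j<d}\sqrt{2j-3/2},
$$
which tends to infinity with $d$. So Theorem 4.1 has no analogue with an absolute constant in degree two.
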